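\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{stmaryrd}
\usepackage{amsfonts,mathrsfs}

\title[A short proof of Varolin's theorem]{Hermitian Algebraic Functions and the Spectral Radius. \\
A short proof of Varolin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\noi}{\noindent}
\newcommand{\gmod}[1]{{\talloblong #1 \talloblong}}
\newcommand{\sa}{{\mathscr A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\tensor}{\otimes}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{o-thm}[lem]{\sc Theorem}
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lem]{\sc Definition}
\newtheorem{ex}[lem]{\sc Example}

\theoremstyle{remark}
\newtheorem*{rmk}{\sc Remark}

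\begin{document}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

This paper gives a short proof of Varolin's characterization \cite{v} of quotients of squared norms. We obtain the necessity of his condition from the Cauchy--Schwarz inequality, and its sufficiency from the spectral radius formula and a geometric sum. The proof uses no resolution of singularities, no Bergman kernel and no earlier theorem on sums of squares, and it gives a formula for the denominator.

Let $F \to X$ be a holomorphic line bundle on a (connected) projective manifold. We regard holomorphic sections of $F$ as functions on the total space $F^*$ of the dual bundle, linear on each fiber. A {\it Hermitian algebraic function} for $F$ is a function $P = \sum c_{\alpha\beta}\, s^{\alpha} \bar s^{\beta}$ on $F^*$, where the $s^{\alpha}$ are finitely many such sections and $(c_{\alpha\beta})$ is a Hermitian matrix. Our $P(v)$ is written $P(v,\bar v)$ in \cite{v}. Diagonalization gives
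\[
P = \|f\|^2 - \|g\|^2,
\]
where $f=(f^1,\dots,f^k)$ and $g=(g^1,\dots,g^{\ell})$ together consist of $k+\ell$ linearly independent sections. We fix any such decomposition and, following \cite{v}, call
\[
\gmod{P} := \|f\|^2 + \|g\|^2
\]
the {\it modulus} of $P$.

A {\it sum of squared norms} is a function $\|a\|^2$, with $a$ a finite tuple of holomorphic sections of one line bundle. The product of Hermitian algebraic functions for $E$ and $F$ is one for $E \tensor F$. Sums of squared norms are preserved by products, and by sums within one bundle. We call $P$ a {\it quotient of squared norms} if $QP$ is a sum of squared norms for some sum of squared norms $Q \not\equiv 0$, which may belong to any line bundle on $X$.

\begin{ex}\label{family}
On $\p_1$, let $P_t = |z|^4 + |w|^4 - t|zw|^2$ with $t>0$, and take $\gmod{P_t} = |z|^4 + |w|^4 + t|zw|^2$. Then $P_t$ is non-negative for $t \le 2$, while among these values $\gmod{P_t}/P_t$ is bounded only for $t<2$.
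\end{ex}

D'Angelo \cite{d1} asked which non-negative $P$ are quotients of squared norms. Strict positivity off the zero section is enough, as was shown for polynomials by Quillen \cite{q} and by Catlin and D'Angelo \cite{cd1}, and for line bundles in \cite{cd2}. Varolin \cite{v} settled the general case. He resolves the base locus of $(f,g)$, proves necessity by restricting to curves, and proves sufficiency by combining facts about big line bundles with the theorem of \cite{cd2}, which he derives from Bergman kernel asymptotics.

The strictly positive case has since been simplified. Putinar and Scheiderer \cite{ps1,ps2} deduced Quillen's theorem from the Archimedean Positivstellensatz, and Tan and To \cite{tt} proved the theorem of \cite{cd2} by direct estimates of an integral operator. When $P$ has zeros, we know of no earlier proof that avoids the resolution step. See \cite{d2} for a survey.

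We prove the following statement. The equivalence of (a) and (b) is Theorem 1 of \cite{v}.

\begin{thm}\label{main}
For a non-negative Hermitian algebraic function $P$, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is a quotient of squared norms.
\item[(b)] $\gmod{P}/P$ is bounded on $\{ v \in F^*\ ;\ P(v) \neq 0\}$.
\item[(c)] $\gmod{P}^m - (\gmod{P}-P)^m$ is a sum of squared norms for all large $m$.
\end{enumerate}
\end{thm}

\begin{rmk}
Our proof that (a) implies (b) does not need the multiplier $Q$ to be a sum of squared norms. So a non-negative $P$ that divides a non-zero sum of squared norms is already a quotient of squared norms. For polynomials this is a theorem of D'Angelo \cite[Theorem 5.3]{d2}.
\end{rmk}

The idea behind (c) is as follows. Both $S = \gmod{P}$ and $T = \gmod{P}-P$ are sums of squared norms, and (b) says that $T \le \theta S$ pointwise for some $\theta<1$. We need an inequality between coefficient matrices instead. The spectral radius formula supplies one for high powers of $T$ and $S$. That is enough, because $(S^m-T^m)/(S-T)$ is a sum of squared norms. Common zeros of $S$ and $T$ play no part in this argument, so nothing has to be resolved.

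Spectral radii in normed rings of sections have been used before to compare submultiplicative norms with sup norms. See Fang \cite{fa} and Finski \cite[\S 3.4]{fi}, who credits Boucksom with an argument based on Gelfand's formula. We apply the same principle to an algebra generated by sections and their conjugates. Polarizing an identity between squared norms, as we do for necessity, is a standard device in the subject \cite{d1,d2}.

Section \ref{background} states the two textbook results we quote, and Sections \ref{elementary} and \ref{qos} contain the proof. Section \ref{powers}, which is not needed for Theorem \ref{main}, shows that a power of $\gmod{P}$ also serves as a denominator.

\tableofcontents

\section{Some notation and background from algebraic geometry and normed algebras}\label{background}

Inner products $\ip{\cdot}{\cdot}$ on $\C^N$ and its tensor powers are the standard ones, linear in the first variable. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a linear map.

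\medskip

\noi {\bf The closure of an image.}
A tuple $s=(s^1,\dots,s^N)$ of holomorphic sections of $F$ is a map $s : F^* \to \C^N$. Its image has the same closure in the Zariski and Euclidean topologies. In other words, the following holds.

\begin{o-thm}\label{closure}
If every holomorphic polynomial that vanishes on $s(F^*)$ vanishes at $x \in \C^N$, then $x$ is a limit of points of $s(F^*)$.
\end{o-thm}

\noi Indeed, since $X$ is projective, $s$ is a morphism of irreducible algebraic varieties \cite{s}. The image of such a morphism contains a non-empty Zariski open subset of its Zariski closure \cite[Ch.~I, \S 8]{mu}. A non-empty Zariski open subset of an irreducible complex variety is dense in the Euclidean topology \cite[Ch.~I, \S 10]{mu}.

\medskip

\noi {\bf The spectral radius formula.}

\begin{o-thm}\label{gelfand}{\rm (Gelfand)}
Let $\sa$ be a commutative complex algebra with unit, and let $\nu$ be a norm on $\sa$ with $\nu(1)=1$ and $\nu(GH) \le \nu(G)\nu(H)$. For each $T \in \sa$ there is a homomorphism of unital $\C$-algebras $\chi : \sa \to \C$ such that
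\[
|\chi(H)| \le \nu(H) \ \text{ for all } H \in \sa
\qquad \text{and} \qquad
|\chi(T)| = \lim_{m \to \infty} \nu(T^m)^{1/m}.
\]
\end{o-thm}

\noi This is \cite[Theorems 18.9 and 18.17]{r}, applied to the completion of $\sa$.

\section{Elementary estimates for Hermitian algebraic functions}\label{elementary}

In this section $s=(s^1,\dots,s^N)$ is any tuple of holomorphic sections of $F$, not all zero, and $S := \|s\|^2$.

\medskip

\noi {\bf The coefficient norm.}
For integers $p,q \ge 0$, each linear map $M : (\C^N)^{\tensor p} \to (\C^N)^{\tensor q}$ defines a function
\[
H_M := \ip{M s^{\tensor p}}{s^{\tensor q}}
\]
on $F^*$, where $s^{\tensor 0} = 1 \in \C$. These functions form a finite-dimensional space $\sa_{p,q}$. The sum $\sa$ of the spaces $\sa_{p,q}$ is the algebra of polynomials in the functions $s^i$ and $\bar s^i$. The sum is direct, because $H_M(\lambda v) = \lambda^p \bar\lambda^q H_M(v)$ for $\lambda \in \C$.

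\begin{defn}
For $H \in \sa_{p,q}$, let $\nu(H) := \min \{ \|M\| \ ;\ H_M = H \}$ be the quotient norm. For a finite sum of elements $H_{p,q} \in \sa_{p,q}$, let $\nu(\sum H_{p,q}) := \sum \nu(H_{p,q})$.
\end{defn}

Then $\nu$ is a norm on $\sa$ with $\nu(1)=1$. It is submultiplicative, since
\[
H_M H_{M'} = H_{M \tensor M'} \qquad \text{and} \qquad \|M \tensor M'\| = \|M\|\,\|M'\|.
\]

\begin{lem}\label{sos}
If $H \in \sa_{m,m}$ is real-valued and $c \ge \nu(H)$, then $cS^m - H$ is a sum of squared norms.
\end{lem}

\begin{proof}
Write $H = H_M$ with $\|M\| \le c$. As $H = \bar H = H_{M^*}$, we may replace $M$ by the Hermitian map $(M+M^*)/2$. Then $cI - M$ is positive semi-definite, and
\[
cS^m - H = \|(cI-M)^{1/2} s^{\tensor m}\|^2. \qedhere
\]
\end{proof}

\medskip

\noi {\bf From values to coefficients.}

\begin{prop}\label{radius}
Let $T = \|Bs\|^2$, where $B$ is a constant matrix with $N$ columns. If $T \le \theta S$ on $F^*$ for a constant $\theta \ge 0$, then $\lim_{m\to\infty} \nu(T^m)^{1/m} \le \theta$.
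\end{prop}

\begin{proof}
Let $\chi$ be the homomorphism given by Theorem \ref{gelfand}. We must show that $|\chi(T)| \le \theta$. Define $x,y \in \C^N$ by
\[
x_i = \chi(s^i) \qquad \text{and} \qquad \bar y_i = \chi(\bar s^i).
\]
The functions $\ip{s}{x} \in \sa_{1,0}$ and $\ip{y}{s} \in \sa_{0,1}$ have $\nu$-norm at most $\|x\|$ and $\|y\|$ respectively. Hence
\[
\|x\|^2 = \chi(\ip{s}{x}) \le \|x\| \qquad \text{and} \qquad \|y\|^2 = \chi(\ip{y}{s}) \le \|y\|,
\]
so $\|x\| \le 1$ and $\|y\| \le 1$.

If $h$ is a holomorphic polynomial with $h(s) \equiv 0$, then $h(x) = \chi(h(s)) = 0$ and $\overline{h(y)} = \chi\big(\overline{h(s)}\big) = 0$. By Theorem \ref{closure}, $x$ and $y$ lie in the closure of $s(F^*)$. The inequality $\|B\zeta\|^2 \le \theta \|\zeta\|^2$ holds for $\zeta \in s(F^*)$, so it holds at $x$ and $y$. Therefore
\[
|\chi(T)| = |\ip{Bx}{By}| \le \|Bx\|\,\|By\| \le \theta. \qedhere
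\]
\end{proof}

\section{Quotients of squared norms. The proof of Theorem \ref{main}}\label{qos}

If $P \equiv 0$, all three conditions hold. Assume $P \not\equiv 0$, and put
\[
s := (f,g), \qquad S := \|s\|^2 = \gmod{P}, \qquad T := S - P = 2\|g\|^2.
\]

\medskip

\noi {\bf Necessity: (a) implies (b).}
Suppose $QP = \|b\|^2$, where $Q \not\equiv 0$ is any Hermitian algebraic function for a line bundle $E$. Write $P = \ip{Js}{s}$ and $Q = \ip{J'a}{a}$, where $a$ is a tuple of linearly independent sections of $E$, and $J,J'$ are diagonal matrices with diagonal entries $\pm 1$.

Since $X$ is compact, it is enough to bound $S/P$ over a coordinate ball $U$ on which $E$ and $F$ are trivialized. There $s$, $a$ and $b$ are vector-valued holomorphic functions, and the identity $QP = \|b\|^2$ polarizes to
\begin{equation}\label{polar}
\ip{Js(z)}{s(w)}\, \ip{J'a(z)}{a(w)} = \ip{b(z)}{b(w)}, \qquad z,w \in U.
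\end{equation}
(Both sides are holomorphic in $(z,\bar w)$, and they agree when $z=w$.)

Fix a closed ball $K \subset U$ of positive radius. By the identity theorem, the components of $s$ remain linearly independent on $U$, as do those of $a$. So for non-zero vectors $\xi$ and $\eta$, neither of the antiholomorphic functions $\ip{\xi}{s(w)}$ and $\ip{\eta}{a(w)}$ vanishes identically on $U$, and their product cannot vanish identically on $K$. The left side of \eqref{product} below is thus positive, and it is continuous in $(\xi,\eta)$. Taking its minimum $c>0$ over pairs of unit vectors, we get
\begin{equation}\label{product}
\max_{w \in K} \big| \ip{\xi}{s(w)}\, \ip{\eta}{a(w)} \big| \ge c\, \|\xi\|\, \|\eta\| \qquad \text{for all } \xi, \eta.
\end{equation}

Now take $\xi = Js(z)$ and $\eta = J'a(z)$, and let $\beta := \max_K \|b\|$. By \eqref{product}, \eqref{polar} and the Cauchy--Schwarz inequality,
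\[
c^2 \|s(z)\|^2 \|a(z)\|^2 \le \beta^2 \|b(z)\|^2 = \beta^2 P(z) Q(z) \le \beta^2 P(z) \|a(z)\|^2.
\]
Hence $S \le (\beta/c)^2 P$ on the dense set where $a \neq 0$, and by continuity on all of $U$.

\medskip

\noi {\bf Sufficiency: (b) implies (c), and (c) implies (a).}
Assume (b), and choose $C \ge 1$ with $S \le CP$ wherever $P \ne 0$. That set is dense in $F^*$, because $P$ is real-analytic. Thus $T \le (1-1/C)S$ everywhere. Proposition \ref{radius}, with $Bs = \sqrt 2\, g$, shows that $\nu(T^m) < 1$ for all large $m$. For these $m$, Lemma \ref{sos} says that $S^m - T^m$ is a sum of squared norms, which is (c).

Finally, assume (c). For $m \ge 1$ the function
\begin{equation}\label{denominator}
Q_m := S^{m-1} + S^{m-2}T + \dots + T^{m-1}
\end{equation}
is a non-zero sum of squared norms for $F^{\tensor (m-1)}$, and
\[
Q_m P = Q_m (S-T) = S^m - T^m.
\]
Taking $m$ large gives (a). This proves Theorem \ref{main}. \qed

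\medskip

\noi {\bf An example.}
For the functions $P_t$ of Example \ref{family}, we have $T = 2t|zw|^2$, and the coefficient matrix of $S^m - T^m$ in the monomial basis is diagonal. The only entry that can be negative is the coefficient of $|zw|^{2m}$, namely
\[
\frac{1}{2\pi}\int_0^{2\pi} (t + 2\cos\phi)^m \, d\phi \;-\; (2t)^m.
\]
The $m$-th root of the first term tends to $t+2$, so the entry is eventually positive when $t<2$. At $t=2$ it equals $\binom{2m}{m} - 4^m$, which is negative for all $m \ge 1$. The least exponent that works in (c) therefore tends to infinity as $t$ increases to $2$, and cannot be bounded in terms of $X$ and $F$ alone.

\section{Powers of the modulus. Quillen's theorem}\label{powers}

The denominator \eqref{denominator} can be exchanged for a power of $S$. The iteration that does this is borrowed from the usual proof of the Archimedean Positivstellensatz; see \cite[Chapter 5]{ma}.

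\begin{prop}\label{power}
In the setting of Proposition \ref{radius}, suppose $\theta<1$ and let $P = S-T$. Then $S^d P$ is a sum of squared norms for all large $d$.
\end{prop}

\begin{proof}
Choose $m \ge 1$ with $\varepsilon := 1-\nu(T^m) > 0$, define $Q_m$ by \eqref{denominator}, and let $\kappa := \nu(Q_m)>0$. By Lemma \ref{sos}, both
\[
\kappa S^{m-1} - Q_m \qquad \text{and} \qquad Q_mP - \varepsilon S^m = \nu(T^m) S^m - T^m
\]
are sums of squared norms.

Call a real number $r$ {\it good} if $S^d(P + rS)$ is a sum of squared norms for some $d$, and hence for all larger $d$. Any number above a good number is good, and $\nu(T)$ is good by Lemma \ref{sos}. If $r \ge 0$ is good, then so is $r - \varepsilon/\kappa$, as we see on multiplying the identity
\begin{align*}
&\kappa S^{m-1}\big(P + (r - \varepsilon/\kappa) S\big) \\
&\qquad = (\kappa S^{m-1} - Q_m)(P + rS) + (Q_mP - \varepsilon S^m) + rQ_mS
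\end{align*}
by a high power of $S$. After finitely many steps we reach a negative good number. So $0$ is good.
\end{proof}

\begin{cor}
If $P$ is a quotient of squared norms, then $\gmod{P}^d P$ is a sum of squared norms for all large $d$.
\end{cor}

\begin{proof}
We may assume $P \not\equiv 0$. By Section \ref{qos}, Proposition \ref{power} applies with $s=(f,g)$ and $T = 2\|g\|^2$.
\end{proof}

\begin{cor}{\rm (Quillen \cite{q})}
Let $P$ be a Hermitian polynomial on $\C^n$ that is bihomogeneous of bidegree $(e,e)$, $e \ge 1$, and positive on the unit sphere. Then $\|z\|^{2d} P$ is a sum of squared norms for all large $d$.
\end{cor}

\begin{proof}
Let $s = z^{\tensor e}$, a tuple of sections of $\mathcal O(e) \to \p_{n-1}$, so that $S = \|z\|^{2e}$. After rescaling, $P = \ip{Ms}{s}$ with $M$ Hermitian and $\|M\| \le 1$. By compactness of the sphere, $P \ge \delta S$ for some $\delta \in (0,1)$. Apply Proposition \ref{power} with $B = (I-M)^{1/2}$ and $\theta = 1-\delta$.
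\end{proof}

\end{document}
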